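\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}

\title[A short construction of Delaunay type domains]{A short construction of Delaunay type domains in $\mathbb{S}^n\times\mathbb{R}$ and $\mathbb{H}^n\times\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morabito and Sicbaldi found periodic perturbations of a straight cylinder in $\mathbb{S}^n\times\R$ and $\mathbb{H}^n\times\R$ on which a positive Dirichlet eigenfunction has constant normal derivative. We obtain their theorem, with a smooth curve of domains, from a single application of the implicit function theorem. The only spectral inequality needed is that the first Robin eigenvalue of a ball is smaller than its first Dirichlet eigenvalue.
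\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Which domains $\Omega$ of a Riemannian manifold with metric $g$ carry a solution of
\begin{equation}\label{problem}
\left\{
\begin{array}{rcll}
\Delta_g u+\lambda u&=&0&\text{in }\Omega,\\[1mm]
u&>&0&\text{in }\Omega,\\[1mm]
u&=&0&\text{on }\partial\Omega,\\[1mm]
g(\nabla u,\nu)&=&\text{constant}&\text{on }\partial\Omega,
\end{array}
\right.
\end{equation}
where $\lambda>0$ and $\nu$ is the outer unit normal? Among smooth bounded Euclidean domains only balls do, by a theorem of J.~Serrin \cite{Se}. Among unbounded ones there are analogues of the Delaunay surfaces of constant mean curvature. P.~Sicbaldi \cite{Si} obtained them as periodic perturbations of a cylinder, and F.~Schlenk and P.~Sicbaldi \cite{SS} showed that they form a smooth family.

\medskip

Let $\M^n$ be $\mathbb{S}^n$ or $\mathbb{H}^n$, with $n\ge2$. F.~Morabito and P.~Sicbaldi \cite{MS} constructed a sequence of such domains in $\M^n\times\R$. They solve the Dirichlet eigenvalue problem on each perturbed cylinder and linearize the resulting nonlocal Dirichlet-to-Neumann operator. They then study an eigenvalue $\sigma(T)$ of the linearization, as a function of the period, through Legendre and Ferrers functions in four separate cases. A Lyapunov--Schmidt reduction and Krasnosel'skii's theorem conclude the proof. A smooth family was later obtained by G.~Dai, F.~Morabito and P.~Sicbaldi \cite{DMS}.\footnote{We describe \cite{DMS} from memory. As we recall it, that paper keeps the nonlocal operator, refines the study of $\sigma$, and applies the Crandall--Rabinowitz theorem.} For global bifurcation see J.~Xu \cite{X}.

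\medskip

The purpose of this note is to give a short proof of the local result. Write $(x,t)$ for the points of $\M^n\times\R$, $g$ for the product metric, and $r=|x|$ for the distance from $x$ to a fixed origin. Fix $\alpha\in(0,1)$.

\begin{theorem}\label{main}
There are $\varepsilon>0$ and a smooth curve
\[
(-\varepsilon,\varepsilon)\ni s\longmapsto\big(h_s,T(s),\lambda(s)\big)\in C^{2,\alpha}(\R/2\pi\Z)\times(0,\infty)^2,
\]
with $h_s$ even and
\[
h_s=s\cos t+O(s^2),\qquad \int_0^{2\pi}h_s\,dt=0,
\]
such that, for $v_s(t)=h_s(2\pi t/T(s))$ and $\lambda=\lambda(s)$, problem \eqref{problem} has a $T(s)$-periodic solution $u_s\in C^{2,\alpha}(\overline{\Omega_s})$ in
\[
\Omega_s=\{(x,t)\in\M^n\times\R\ :\ |x|<1+v_s(t)\}.
\]
In particular, if $0\ne s_j\to0$, then the periods $T(s_j)$ tend to $T_*:=T(0)>0$, and the functions $v_{s_j}$ are nonconstant, have mean zero over a period, and tend to $0$ in $C^{2,\alpha}(\R)$.
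\end{theorem}

The last sentence is the main theorem of \cite{MS}. In our proof the Dirichlet condition is built into the unknown, so the equations stay local. The eigenvalue and the period are two further unknowns, which we balance by prescribing the Fourier coefficients of order $0$ and $1$ of $h_s$. The derivative of this system is invertible, and the implicit function theorem applies. We need neither the Dirichlet-to-Neumann operator nor the dependence of eigenfunctions on the domain. We also need no study of $\sigma$, no special functions and no bifurcation theorem.

\medskip

Several of the ideas come from other problems. Reading the boundary off the unknown function is a form of S.~Alinhac's good unknown \cite{A}, and a similar elimination appears in \cite{FMW}. Reformulations of this kind whose linearization is a Robin problem are used by J.~D\'avila, M.~del Pino, M.~Musso and M.~Wheeler \cite{DPMW} for water waves, and by J.~Basulto and N.~Kamburov \cite{BK} for periodic solutions of the one-phase problem. The latter is the closest to our Sections \ref{rephrasing} and \ref{linearized}. D.~Ruiz, P.~Sicbaldi and J.~Wu \cite{RSW} use the first Robin eigenvalue to analyse the Dirichlet-to-Neumann operator of Euclidean cylinders, under a nondegeneracy assumption that excludes the equation in \eqref{problem}. Our Lemma \ref{robin} follows their Lemma 2.2. The division by the amplitude in Section \ref{bifurcation} is due to M.~Crandall and P.~Rabinowitz \cite{CR}. What we add is the combination of these devices for \eqref{problem}. In it, the degeneracy of the Dirichlet problem, the zero mean condition and transversality are all settled by one short argument (Proposition \ref{iso}).

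\section{Rephrasing the problem}\label{rephrasing}

We use normal coordinates $x\in\R^n$ centred at the origin of $\M^n$. Let $B$ be the unit ball and let $\Delta$ be the Laplace--Beltrami operator of $\M^n$. On radial functions,
\[
\Delta f=f''+(n-1)\frac{S'}{S}\,f',\qquad S=\sin\ \text{ or }\ S=\sinh .
\]
Uniqueness for this ordinary differential equation shows that a radial $f\in C^2(\overline B)$ satisfies, for every constant $c$,
\begin{equation}\label{cauchy}
\Delta f+cf=0,\quad f(1)=f'(1)=0\qquad\Longrightarrow\qquad f\equiv0 .
\end{equation}

Let $\lambda_1$ be the first Dirichlet eigenvalue of $B$ and let $\phi>0$ be its eigenfunction, which is smooth and radial. By \eqref{cauchy} we can normalize it, and define $H$, by
\[
\phi'(1)=-1,\qquad H=\phi''(1).
\]
The ordinary differential equation continues $\phi$ to a solution of $\Delta\phi+\lambda_1\phi=0$ on a slightly larger ball.

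\medskip

We rescale $t$ so that the period $T$ becomes $2\pi$. The metric is then $g_\kappa=g_{\M^n}+\kappa^{-1}dt^2$, with $\kappa=(2\pi/T)^2$, and its Laplacian is $\Delta+\kappa\partial_t^2$. Set $C=\overline B\times\R/2\pi\Z$. Let
\[
X\subset C^{2,\alpha}(C),\qquad Z\subset C^{0,\alpha}(C)\times C^{1,\alpha}(\partial C)
\]
be the closed subspaces of functions that are radial in $x$ and even in $t$. A small $w\in X$ will describe both the domain and the solution, through
\begin{equation}\label{ansatz}
\begin{aligned}
h(t)&=w(1,t),&\qquad Y(x,t)&=\big((1+h(t))\,x,\ t\big),\\
U&=\phi+h\,r\phi'+w,&\qquad u&=U\circ Y^{-1}.
\end{aligned}
\end{equation}
The map $Y$ is a $C^{2,\alpha}$ diffeomorphism from $C$ onto $\{r\le1+h(t)\}$. The function $r\phi'=x\cdot\partial_x\phi$ is smooth, so $U\in X$. At $r=1$ we have
\begin{equation}\label{trace}
U=-h+w=0,\qquad U_r=-(1+h)+w_r+Hw .
\end{equation}
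Thus $u$ always satisfies the Dirichlet condition. For $\ell\in\R$ and $\kappa>0$, define $F(w,\ell,\kappa)=(F_1,F_2)\in Z$ by
\[
F_1=\big[(\Delta+\kappa\partial_t^2+\lambda_1+\ell)\,u\big]\circ Y,\qquad
F_2=1+g_\kappa(\nabla u,\nu)\circ Y|_{\partial C}.
\]
A zero of $F$ with $u>0$ solves \eqref{problem}, with $\lambda=\lambda_1+\ell$ and normal derivative $-1$. The straight cylinder gives $F(0,0,\kappa)=0$ for every $\kappa$.

\section{The linearized operator}\label{linearized}

\begin{proposition}\label{lin}
The map $F$ is smooth for $w$ near $0$. Its derivative with respect to $(w,\ell)$ at $(0,0,\kappa)$ is
\[
L_\kappa(w,\ell)=\big(\Delta w+\kappa w_{tt}+\lambda_1w+\ell\phi,\ \ (w_r+Hw)|_{r=1}\big).
\]
\end{proposition}

\begin{proof}
Since $u$ vanishes on the hypersurface $r=1+h(t)$, its normal derivative there is $u_r\sqrt{1+\kappa h'^2}$. Moreover $u_r\circ Y=U_r/(1+h)$. By \eqref{trace},
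\[
F_2=1+\sqrt{1+\kappa h'^2}\,\Big(\frac{w_r+Hw}{1+h}-1\Big)=w_r+Hw+O(\|w\|_X^2).
\]

Next, $F_1=(D+\lambda_1+\ell)U$, where $D$ is the pull-back of $\Delta+\kappa\partial_t^2$ by $Y$. By the chain rule, $D$ is obtained by evaluating the coefficients of $\Delta$ at $(1+h)x$ and substituting
\[
\partial_{x_i}\to\frac{1}{1+h}\,\partial_{x_i},\qquad
\partial_t\to\partial_t-\frac{h'}{1+h}\,x\cdot\partial_x .
\]
Its coefficients are therefore smooth functions of $(x,\kappa,h,h',h'')$, and $D=\Delta+\kappa\partial_t^2$ when $h=0$. Composition with a smooth function is a smooth operation on H\"older spaces, so $F$ is smooth.

Finally, $(D+\lambda_1)(\phi\circ Y)=0$, because $\phi$ solves the equation before the pull-back. Taylor's formula for $\phi((1+h)x)$ gives $U=\phi\circ Y+w+E$ with $\|E\|_X=O(\|w\|_X^2)$. Hence
\begin{align*}
F_1&=(D+\lambda_1)(w+E)+\ell U\\
&=\Delta w+\kappa w_{tt}+\lambda_1w+\ell\phi+O(\|w\|_X^2+\ell^2).\qedhere
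\end{align*}
\end{proof}

\section{The structure of the linearized operator}

The boundary condition in $L_\kappa$ leads to the first Robin eigenvalue of $B$,
\[
\mu=\min_{0\ne f\in H^1(B)}\frac{\int_B|\nabla f|^2+H\int_{\partial B}f^2}{\int_Bf^2},
\]
where gradients and measures are those of $\M^n$. As usual for a lowest eigenvalue, the minimizers are the multiples of one smooth function $z$, which is therefore radial, and
\[
\Delta z+\mu z=0,\qquad z'(1)+Hz(1)=0 .
\]
By \eqref{cauchy} we have $z(1)\neq0$, and we normalize $z(1)=1$.

\begin{lemma}\label{robin}
We have $\mu<\lambda_1$.
\end{lemma}

\begin{proof}
The quotient equals $\lambda_1$ at $f=\phi$. But $\phi$ is not a minimizer, since $\phi'(1)+H\phi(1)=-1\ne0$.
\end{proof}

Set $\kappa_*=\lambda_1-\mu>0$ and $\psi=z(x)\cos t$. Then
\begin{equation}\label{psi}
L_\kappa(\psi,0)=\big((\kappa_*-\kappa)\,\psi,\ 0\big).
\end{equation}
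We will correct $\psi$ by elements of the following subspace, which has codimension two in $X$:
\[
X_0=\Big\{\xi\in X\ :\ \int_0^{2\pi}\xi(1,t)\,dt=\int_0^{2\pi}\xi(1,t)\cos t\,dt=0\Big\}.
\]

\begin{proposition}\label{iso}
The operator
\[
A:X_0\times\R^2\longrightarrow Z,\qquad A(\xi,\ell,\tau)=L_{\kappa_*}(\xi,\ell)-(\tau\psi,0),
\]
is an isomorphism.
\end{proposition}

\begin{proof}
We use the classical Schauder theorem for the oblique derivative problem \cite[Theorem 6.31]{GT}, in the following form. Let $P$ be a uniformly elliptic second order operator, with smooth coefficients and no term of order zero, on the closure of a smooth bounded Euclidean domain. Let $\beta$ be a smooth vector field on the boundary that points strictly outwards. Then $w\mapsto(Pw,\ \partial_\beta w+w)$ is an isomorphism from $C^{2,\alpha}$ onto the product of $C^{0,\alpha}$ of the domain and $C^{1,\alpha}$ of its boundary.

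This applies to $C$, which is diffeomorphic to a solid torus in $\R^{n+1}$. Uniqueness preserves the symmetries, so
\[
w\longmapsto\big(\Delta w+\kappa_*w_{tt},\ (w_r+w)|_{r=1}\big)
\]
is an isomorphism from $X$ onto $Z$. Restricting it to $X_0$ lowers the Fredholm index by two, and adding the variables $\ell,\tau$ raises it by two. The remaining terms of $A$ are compact. So $A$ has index zero, and it suffices to prove that it is injective.

Suppose that $A(\xi,\ell,\tau)=0$, and let $\sum_{k\ge0}\xi_k(x)\cos kt$ be the Fourier series of $\xi$. Each $\xi_k\in C^2(\overline B)$ is radial and satisfies $\xi_k'(1)+H\xi_k(1)=0$. Moreover
\begin{align*}
\Delta\xi_0+\lambda_1\xi_0&=-\ell\phi,\\
\Delta\xi_1+\mu\,\xi_1&=\tau z,\\
\Delta\xi_k+(\lambda_1-k^2\kappa_*)\,\xi_k&=0\qquad(k\ge2).
\end{align*}
For $k\ge2$ we have $\lambda_1-k^2\kappa_*<\mu$. Since $\mu$ is the lowest Robin eigenvalue, $\xi_k=0$.

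For $k=0,1$, the definition of $X_0$ gives $\xi_k(1)=0$, and so $\xi_k'(1)=0$ as well. Multiply the first equation by $\phi$ and the second by $z$, and apply Green's formula. There are no boundary terms, and we get
\[
\ell\int_B\phi^2=0,\qquad \tau\int_Bz^2=0 .
\]
Thus $\ell=\tau=0$, and then $\xi_0=\xi_1=0$ by \eqref{cauchy}.
\end{proof}

\section{Bifurcation}\label{bifurcation}

\begin{proof}[Proof of Theorem \ref{main}]
For $(s,\xi,\ell,\kappa)$ near $(0,0,0,\kappa_*)$ in $\R\times X_0\times\R^2$, put
\[
G(s,\xi,\ell,\kappa)=\int_0^1D_{(w,\ell)}F\big(\theta s(\psi+\xi),\,\theta s\ell,\,\kappa\big)\,(\psi+\xi,\ell)\,d\theta .
\]
This map is smooth. Since $F(0,0,\kappa)=0$, it satisfies
\[
s\,G(s,\xi,\ell,\kappa)=F\big(s(\psi+\xi),\,s\ell,\,\kappa\big).
\]
By Proposition \ref{lin} and \eqref{psi},
\[
G(0,\xi,\ell,\kappa)=L_\kappa(\xi,\ell)+\big((\kappa_*-\kappa)\psi,\ 0\big).
\]
So $G$ vanishes at $(0,0,0,\kappa_*)$, and its derivative there with respect to $(\xi,\ell,\kappa)$ is the isomorphism $A$. The implicit function theorem gives a smooth curve $s\mapsto(\xi(s),\ell(s),\kappa(s))$, equal to $(0,0,\kappa_*)$ at $s=0$, along which $G=0$. Hence
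\[
F\big(w_s,\,s\ell(s),\,\kappa(s)\big)=0,\qquad\text{where }\ w_s=s\,(\psi+\xi(s)).
\]

Let $h_s$ and $U_s$ be associated with $w_s$ by \eqref{ansatz}. Then
\[
h_s=s\cos t+s\,\xi(s)|_{r=1}=s\cos t+O(s^2).
\]
Since $\xi(s)\in X_0$, the function $h_s$ has mean zero and its coefficient of $\cos t$ is exactly $s$. In particular it is nonconstant for $s\ne0$.

As $s\to0$ we have $U_s\to\phi$ in $C^1(C)$. For small $s$, therefore, $\partial_rU_s<0$ on a fixed collar of $\partial C$, and $U_s>0$ outside this collar. Since $U_s=0$ on $\partial C$, it follows that $U_s>0$ throughout the interior of $C$.

Finally, set
\[
\lambda(s)=\lambda_1+s\ell(s),\qquad T(s)=2\pi/\sqrt{\kappa(s)},
\]
both positive for small $s$. Undoing the rescaling of $t$ turns $U_s\circ Y^{-1}$ into the required solution $u_s$ on $\Omega_s$. Since $T(s)$ converges to
\[
T_*=\frac{2\pi}{\sqrt{\lambda_1-\mu}}\in(0,\infty),
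\]
the convergence $h_s\to0$ implies that $v_s\to0$ in $C^{2,\alpha}(\R)$.
\end{proof}

\begin{remark}
The proof uses only that the metric of $\M^n$ is smooth and rotationally symmetric on a ball of radius greater than $1$. The sign of $H$ plays no role. After scaling the metric, it therefore covers cylinders of any radius in $\mathbb{H}^n\times\R$ and $\R^n\times\R$, and of any radius less than $\pi$ in $\mathbb{S}^n\times\R$.
\end{remark}

\begin{remark}
Our $T_*$ is the same period as in \cite{MS}. With our normalization, the function studied there is $\sigma(T)=c'(1)+H$, where $c$ is the radial solution of $\Delta c+(\lambda_1-4\pi^2/T^2)c=0$ in $B$ with $c(1)=1$. Green's formula gives
\[
|\partial B|\,\sigma(T)=4\pi^2\big(T^{-2}-T_*^{-2}\big)\int_Bc\,z .
\]
Both $c$ and $z$ are positive by the maximum principle, which holds below $\lambda_1$. So $T_*$ is the only zero of $\sigma$.
\end{remark}

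\end{document}
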